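\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\F{{\mathbb F}}\def\E{{\mathbb E}}
\def\bfe{{\mathbf e}}\def\bfh{{\mathbf h}}\def\bfn{{\mathbf n}}\def\bft{{\mathbf t}}
\def\bfv{{\mathbf v}}\def\bfx{{\mathbf x}}\def\bfy{{\mathbf y}}\def\bfz{{\mathbf z}}
\def\bftet{{\boldsymbol\theta}}\def\grS{{\mathfrak S}}
\def\calA{{\mathcal A}}\def\calB{{\mathcal B}}\def\calC{{\mathcal C}}\def\calD{{\mathcal D}}
\def\calK{{\mathcal K}}\def\calM{{\mathcal M}}\def\calP{{\mathcal P}}
\def\calU{{\mathcal U}}\def\calW{{\mathcal W}}
\def\eps{\varepsilon}\def\le{\leqslant}\def\ge{\geqslant}\def\d{\,{\rm d}}

\begin{document}
\title[Sums of three cubes]{Asymptotic formulae for correlations of sums of three cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
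\begin{abstract}
We evaluate, with a power saving, the correlation of the number of representations as a sum of three positive cubes along $s$ linear forms in $r\ge2$ variables in general position, for $2r\le s\le(32r-3)/15$. After a truncation, any number of forms is admissible. It follows that $r$ linear equations in general position in $s\ge r+2$ unknowns, if soluble in positive numbers, have $N^{s-r-o(1)}$ solutions in sums of three cubes up to $N$. These results use the recent sixth moment estimate of Li and Zhai. Independently of that estimate, we lower Hua's exponent $7/2$ for the sixth moment to $45/13$.
\end{abstract}
\maketitle

\section{Introduction}
Let $\rho(n)$ be the number of representations of $n$ as the sum of three cubes of natural numbers. The object of this paper is to evaluate the linear correlations of $\rho$ in ranges that lie at and beyond the square-root barrier of the circle method, and to apply the result to linear equations in sums of three cubes.

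Our notation follows Br\"udern and Wooley \cite{BW}. An integral $r\times s$ matrix $A=(a_{ij})$ determines the forms $\Lambda_j(\bfn)=\sum_ia_{ij}n_i$, and is called \emph{highly non-singular} when any $r$ of its columns are linearly independent. Let $\calP(N)$ be the set of points of $[1,N]^r$ at which every $\Lambda_j$ is positive. For integers $h_j$ with $0\le h_j\le N$, put
\begin{equation}\label{1.1}
\Xi_s(N)=\sum_{\bfn\in\calP(N)}\rho(\Lambda_1(\bfn)+h_1)\cdots\rho(\Lambda_s(\bfn)+h_s).
\end{equation}
To describe the expected main term, write $S(q,a)=\sum_{x=1}^qe(ax^3/q)$ and $w(a/q)=(q^{-1}S(q,a))^3$. Let $\Theta$ be the kernel of $A$ on $(\Q/\Z)^s$, and define
$$\grS(\bfh)=\sum_{\bftet\in\Theta}\prod_{j=1}^sw(\theta_j)e(-\theta_jh_j),\qquad
\calM(N)=\Gamma(\tfrac43)^{3s}\grS(\bfh)\operatorname{vol}\calP(N).$$
When the forms are pairwise independent, we shall see that the series converges absolutely and that $\grS({\mathbf 0})>0$.

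We use one recent result as a black box. With $f(\alpha)=\sum_{1\le x\le P}e(\alpha x^3)$, a preprint of Li and Zhai \cite[Theorem 3]{LZ} gives
\begin{equation}\label{1.2}
\int_0^1|f(\alpha)|^6\d\alpha\ll P^{3+\eps},\quad\text{and hence}\quad\sum_{n\le N}\rho(n)^2\ll N^{1+\eps}.
\end{equation}
We quote this statement from \cite[Lemma 3.1]{Zh} and have not examined its proof. It was previously known under hypotheses on Hasse--Weil $L$-functions \cite{HB,Ho}. Theorems \ref{t1}, \ref{t2} and \ref{t3} depend on (\ref{1.2}), while Theorem \ref{t4} does not.

\begin{theorem}\label{t1}
Let $r\ge2$ and $2r\le s\le(32r-3)/15$, and let $A\in\Z^{r\times s}$ be highly non-singular. Then there is a number $\delta=\delta(r,s)>0$ such that
$$\Xi_s(N)=\calM(N)+O_A(N^{r-\delta}).$$
In particular, $\Xi_{2r}(N)\ll_AN^r$ for every $r\ge2$.
\end{theorem}

The main theorem of \cite{BW} is the bound $\Xi_{2r}(N)\ll N^{r+1/6+\eps}$. From (\ref{1.2}), Cauchy's inequality gives $\Xi_{2r}(N)\ll N^{r+\eps}$, and the circle method gives an asymptotic formula when $s<2r$. These arguments go no further. When $s=2r$ one is counting the zeros of $r$ cubic equations in $6r$ variables, and square-root cancellation on the minor arcs leaves an error as large as the main term. The first case of Theorem \ref{t1} includes the sum of $\rho(n)\rho(n+d)\rho(n+2d)\rho(n+3d)$ over $n,d\le N$.

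Some restriction on $s$ is necessary. Mahler \cite{Ma} showed that $\rho(m^{12})\gg m$, so a suitable choice of $\bfh$ makes a single term of (\ref{1.1}) as large as $N^{s/12}$. Thus Theorem \ref{t1} cannot extend to $s>12r$. Large values of $\rho$ are, however, the only obstruction. Let $\Xi^\flat_{s,\eta}(N)$ be the sum (\ref{1.1}) restricted to the terms in which no factor exceeds $N^\eta$.

\begin{theorem}\label{t2}
Let $r,s\ge2$, and suppose that any two columns of $A\in\Z^{r\times s}$ are linearly independent. Then for each sufficiently small $\eta>0$ there is a number $\delta=\delta(r,s,\eta)>0$ such that
$$\Xi^\flat_{s,\eta}(N)=\calM(N)+O_{A,\eta}(N^{r-\delta}).$$
\end{theorem}

Next consider a system $C\bfn={\mathbf 0}$ of $r$ linear equations in $s$ unknowns. Let $\Upsilon(N)$ count, without weights, its solutions in which each $n_j$ is a sum of three positive cubes not exceeding $N$.

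\begin{theorem}\label{t3}
Let $s\ge r+2$, let $C\in\Z^{r\times s}$ be highly non-singular, and suppose that $C\bfn={\mathbf 0}$ has a positive real solution. Then $\Upsilon(N)\gg N^{s-r-\eps}$.
\end{theorem}

In \cite{BW} one finds the bound $\Upsilon(N)\gg N^{s(1-2\xi)-r-\eps}$ for $s>2r$, where $\xi=(\sqrt{2833}-43)/123$. The range $s\ge r+2$ is the one anticipated there, and the exponent $s-r$ is best possible. For sums of two squares, results of this type are due to Matthiesen \cite{Mt}. We cannot remove the $\eps$ from Theorem \ref{t3}, which would show that sums of three cubes have positive density. Nor can we treat the case $r=1$, $s=2$ of (\ref{1.1}).

Since (\ref{1.2}) is so recent, we also record what we can prove without it.

\begin{theorem}\label{t4}
One has $\int_0^1|f(\alpha)|^6\d\alpha\ll P^{45/13+\eps}$.
\end{theorem}

This is weaker than (\ref{1.2}), but it saves a power of $P$ over the bound $P^{7/2+\eps}$ from Hua's lemma. The exponent $1/6$ of \cite{BW} arises only through the latter bound (see Lemma 3.1 and the proof of Theorem 3.3 there), so Theorem \ref{t4} alone replaces it by $2/13$.

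Our central estimate is Theorem \ref{t5}, which shows that $\rho$ is uniform of every order, with a power saving. A power is needed to absorb the factor $N^\eps$ in (\ref{1.2}), and the quasipolynomial inverse theorem for the Gowers norms \cite{LSS} does not supply one. We use instead the homogeneity of $x^3+y^3+z^3$. If $\rho$ correlates with a structured function $\Phi(n)$, then it correlates with $\Phi(u^3n)$ for most primes $u$ in a suitable range. By (\ref{1.2}) these dilates correlate with each other, and this lowers the order of $\Phi$. The use of dilates goes back to Daboussi and K\'atai \cite{Ka}. We also use Bergelson's PET induction \cite{Be}, the passage to a dual function as in Peluse and Prendiville \cite{PP}, and counting arguments of the kind found in \cite{CFZ,Go,GT}. After preparations in \S\S2 and 3, we prove Theorem \ref{t5} in \S4 and apply it in \S\S5 and 6. Theorem \ref{t4} is proved in \S7.

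Statements involving $\eps$ hold for each $\eps>0$. We write $X\lesssim Y$ when $X\ll P^{C\eps}Y$, with $C$ independent of $P$ and $\eps$. Averages are denoted by $\E$, and a function is \emph{bounded} if its modulus is at most $1$. Finally, $e(z)=e^{2\pi iz}$ and $\Delta_hF(y)=F(y+h)\overline{F(y)}$.

\section{Auxiliary estimates}
Let $M$ be a large integer and put $P=M^{1/3}$. Fix a prime $p$ with $8M<p\le16M$, and regard functions supported on $[1,M]$ as functions on $\F=\Z/p\Z$. The indicator of an interval in $\F$ is a combination of characters whose coefficients have total modulus $O(\log M)$. We put
$$\grS(n;Q)=\sum_{q\le Q}\ \sum_{\substack{1\le a\le q\\(a,q)=1}}w(a/q)e(-an/q),$$
and let $\varrho$ and $\sigma_Q$ be the restrictions to $[1,M]$ of $\rho(n)$ and $\Gamma(\frac43)^3\grS(n;Q)$. By \cite[Theorem 4.2]{Va} one has $w(a/q)\ll1/q$ when $(a,q)=1$, so that $\sigma_Q\ll Q$.

We recall two further facts from \cite[Theorem 4.1 and Lemma 2.4]{Va}, valid for $X\le P$. If $\alpha=a/q+\beta$ with $(a,q)=1$, $q\le P$ and $q|\beta|\le P^{-2}$, then
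\begin{equation}\label{2.1}
\sum_{x\le X}e(\alpha x^3)=q^{-1}S(q,a)\int_0^Xe(\beta\gamma^3)\d\gamma+O(P^{1/2+\eps}).
\end{equation}
For all other $\alpha$, the sum is $O(P^{3/4+\eps})$.

\begin{lemma}\label{l2.1}
When $1\le Q\le M^{1/10}$, one has $\sum_n(\varrho-\sigma_Q)(n)e(\alpha n)\ll MQ^{-1/3}$, uniformly in $\alpha$.
\end{lemma}

\begin{proof}
Let $q\le Q$ and $X\le M$. On sorting the three variables into classes modulo $q$, we find that
$$\sum_{n\le X}\varrho(n)e(an/q)=\Gamma(\tfrac43)^3w(a/q)X+O(QM^{2/3}).$$
Summing geometric progressions gives the same formula for $\sigma_Q$, with error $O(Q^3)$. Partial summation now proves the lemma when $|\alpha-a/q|\le Q^2/M$. If $\alpha$ has no such approximation, then $\sigma_Q$ contributes $O(M/Q)$. In that case the sum in (\ref{2.1}) is $O(PQ^{-1/3})$, and we bound the contribution of $\varrho$ by fixing two of the three variables.
\end{proof}

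\begin{lemma}\label{l2.2}
Let $\Lambda_1,\dots,\Lambda_s$ be pairwise independent. Then $\grS(\bfh)$ converges absolutely. If $\calK\subseteq[-M,M]^r$ is convex and $1\le R\le Q_j\le M^{1/(3s)}$, then
\begin{equation}\label{2.2}
\sum_{\bfn\in\calK}\prod_{j=1}^s\grS(\Lambda_j(\bfn)+h_j;Q_j)=\grS(\bfh)\operatorname{vol}\calK+O(M^rR^{-1/2}).
\end{equation}
Moreover, when $m$ is even and $Q\le M^{1/(3m)}$, one has $\E_{n\in\F}|\sigma_Q(n)|^m\lesssim1$.
\end{lemma}

\begin{proof}
Suppose that some $\bftet\in\Theta$ has coordinates of orders $q_1,\dots,q_s$, with least common multiple $q$. All such $\bftet$ lie in the kernel of $A$ on $\prod_j(q_j^{-1}\Z/\Z)$. Choose a non-zero $2\times2$ minor from each pair of columns of $A$, and let $D$ be the product of these minors. Let $\ell$ be a prime, with $\ell^k\|q$ and $\ell^v\|D$. Then $\ell^k|q_i$ for some $i$, and the relation $A\bftet={\mathbf 0}$ forces some $q_j$ with $j\ne i$ to have valuation at least $k-v$. These two coordinates alone show that the $\ell$-part of the image has order at least $\ell^{2k-2v}$. The kernel therefore has order at most $D^2q^{-2}q_1\cdots q_s$. Hence the elements of $\Theta$ of order $q$ contribute $O(q^{\eps-2})$ to $\sum\prod_j|w(\theta_j)|$.

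Now expand the left side of (\ref{2.2}). Each $\bftet$ that occurs has order at most $M^{1/3}$, so the sum of $e(-\bfn\cdot A\bftet)$ over $\calK$ is $1_\Theta(\bftet)\operatorname{vol}\calK+O(M^{r-2/3})$. The coefficients have total modulus $O(M^{1/3})$, and the elements of $\Theta$ that do not occur have order exceeding $R$. This proves (\ref{2.2}).

For the last assertion, apply the same argument to $m$ copies of the form $n$. The image now has order $q$, and we obtain the bound $\sum_{q\le M}q^{\eps-1}\lesssim1$.
\end{proof}

The next lemma is a form of Davenport's method \cite{Da}. Let $\calC$ be a set of positive cubes not exceeding $P^3$, and let $c(n)$ count the representations of $n$ as a difference of two of them. For sets of integers $X,Y\subseteq[-4P^3,4P^3]$, put
$$\langle X,Y\rangle=\sum_{m\in X}\sum_{n\in Y}c(m-n).$$
The Fourier transform of $c$ is non-negative, so this form obeys the Cauchy--Schwarz inequality.

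\begin{lemma}\label{l2.3}
One has $\langle X,Y\rangle\lesssim P|X|+(P|X|)^{1/2}|Y|$.
\end{lemma}

\begin{proof}
The terms with $m=n$ contribute at most $P|X|$. For $m\in X$ and $0<|h|<P$, let $t=t(m,h)$ count the integers $y$ with $1\le y,y+h\le P$ and $m+(y+h)^3-y^3\in Y$. Distinct choices $y,y'$ give $n,n'\in Y$ with
$$n-n'=3h(y-y')(y+y'+h)\ne0.$$
By the divisor bound, $n$ and $n'$ leave $\lesssim1$ choices for $h,y,y'$ and $m$. Thus $\sum_{m,h}t(t-1)\lesssim|Y|^2$. Since $t\le1+\sqrt{t(t-1)}$, Cauchy's inequality completes the proof.
\end{proof}

\section{Differencing}
Let $d\le3$, and let $\calB$ be a box in $\Z^d$. By a \emph{cubic product of length $L\ge1$} we mean a function
$$\Psi(\bfx,\bfy)=\prod_{i=1}^LF_i(\bfy+\phi_i(\bfx))\qquad(\bfx\in\Z^d,\ \bfy\in\F^k),$$
where the $F_i$ are bounded and the $\phi_i$ are polynomials of degree at most $3$ with coefficients in $\F^k$. The following version of PET induction allows diagonal terms to be discarded at every step. Averages in $\bfx$ are taken over $\calB$.

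\begin{lemma}\label{l3.1}
There is an integer $K=K(L)$ with the following property. Let $0<\gamma\le1$, and let $\calW_0,\dots,\calW_K$ be classes of functions $W(\bfx,\bfy)$ supported in $\calB\times\F^k$, each closed under the substitutions $\bfy\mapsto\bfy+\phi(\bfx)$. Suppose that:
\begin{enumerate}
\item[(i)] when $W\in\calW_l$ and $l<K$, one has $W(\bfx+\bfh,\bfy)\overline{W(\bfx,\bfy)}=W_\bfh+E_\bfh$, with $W_\bfh\in\calW_{l+1}$ and $\sum_\bfh\E|E_\bfh|\ll\gamma|\calB|$;
\item[(ii)] when $W\in\calW_l$ and $l\ge1$, one has $\E W\ll\gamma$.
\end{enumerate}
Then $\E W\Psi\ll\gamma^{2^{-K}}$ for all $W\in\calW_0$ and all cubic products $\Psi$ of length $L$.
\end{lemma}

\begin{proof}
The \emph{type} of $\Psi$ is $(t_3,t_2,t_1)$, where $t_j$ counts the distinct leading forms among the $\phi_i$ of degree $j$. Let $\Psi'$ be the product of the factors with $\phi_i$ non-constant. For $W\in\calW_l$, Cauchy's inequality in $\bfy$ and (i) give
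$$|\E W\Psi|^2\ll\gamma+\max_\bfh\bigl|\E W_\bfh(\bfx,\bfy)\Psi'(\bfx+\bfh,\bfy)\overline{\Psi'(\bfx,\bfy)}\bigr|.$$
If $\Psi'$ is empty, we apply (ii) and stop. Otherwise, choose a non-constant $\phi_i$ of least degree $j$, and replace $\bfy$ by $\bfy-\phi_i(\bfx)$. The average now involves a member of $\calW_{l+1}$ and a cubic product of at most twice the previous length. In its type, $t_j$ has fallen by one and the entries of higher degree are unchanged.

The types therefore decrease lexicographically, and after $l$ steps their entries are at most $2^lL$. Such sequences form a finitely branching tree with no infinite path. By K\"onig's lemma, the process stops within $K(L)$ steps.
\end{proof}

In the next two lemmata, $\Psi$ is a cubic product of length $L$, and $K=K(L)$.

\begin{lemma}\label{l3.2}
Let $\calU$ be the set of primes in $(U,2U]$, where $U\ge2$ and $(2U)^{2^K+1}\le P$. If $\calK\subseteq[1,P]^3$ is convex, then
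$$\E_{u\in\calU}\sum_{\bfx\in\calK}(u^31_{u|\bfx}-1)\E_\bfy\Psi(\bfx,\bfy)\ll P^3U^{-2^{-K-1}}.$$
\end{lemma}

\begin{proof}
Take $\calB=[1,P]^3\cap\Z^3$. Let $\calW_l$ consist of the functions
$$1_{\calK'}(\bfx)\,|\calU|^{-2^l}\sum_{\substack{u_1,\dots,u_{2^l}\in\calU\\ \text{distinct}}}\ \prod_{i=1}^{2^l}\nu_{i,u_i}(\bfx),$$
where $\calK'\subseteq[1,P]^3$ is convex, and $\nu_{i,u}$ is a function on $(\Z/u\Z)^3$ with $\E\nu_{i,u}=0$ and $\E|\nu_{i,u}|\le2$. Each product has period at most $P/U$. By the Chinese remainder theorem, it has mean zero and mean modulus $O(1)$ over a period. Its sum over $\calK'$ is therefore $O(P^3/U)$, and the sum of its modulus is $O(P^3)$.

In (i), let $E_\bfh$ collect the pairs of tuples that share a prime. These form a proportion $O(1/|\calU|)$ of all pairs, and each pair contributes $O(P^6)$ when its modulus is summed over $\bfx$ and $\bfh$. Thus Lemma \ref{l3.1} applies with $\gamma=U^{-1/2}$.
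\end{proof}

The \emph{frequencies} of a function on $\F^k$ are those $\theta\in p^{-1}\Z/\Z$ for which $e(\theta y_k)$ occurs in its Fourier expansion with respect to $y_k$.

\begin{lemma}\label{l3.3}
Let $U\ge2$ be an integer, let $X\ge1$, and let $\alpha$ be real. For $U<u\le2U$, let $\chi_u$ be a bounded function on $\F^k$ whose frequencies satisfy $\|u^3\theta-\alpha\|\le2/X$. Then either
$$\E_{U<u\le2U}\E_\bfy\chi_u(\bfy)\Psi(u,\bfy)\ll U^{-2^{-K}},$$
or there is a natural number $q\le U^{O_L(1)}$ with $\|q\alpha\|\le U^{O_L(1)}/X$.
\end{lemma}

\begin{proof}
Given non-zero integers $h_1,\dots,h_l$, write $u_\omega=u+\omega\cdot\bfh$ for $\omega\in\{0,1\}^l$. Let $\calW_l$ consist of the bounded functions $W$ that, for some such $\bfh$, have two properties. First, $W(u,\cdot)$ vanishes unless every $u_\omega$ lies in $(U,2U]$. Second, each frequency of $W(u,\cdot)$ has the shape $\sum_\omega(-1)^{l-|\omega|}\theta_\omega$, with $\|u_\omega^3\theta_\omega-\alpha\|\le2/X$. Then (i) holds with $\gamma=1/U$, only the shift $h=0$ being discarded.

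If $\E W=0$ throughout $\calW_1,\dots,\calW_K$, Lemma \ref{l3.1} gives the first alternative. Otherwise one of the above sums of frequencies vanishes. On multiplying it by $R=\prod_\omega u_\omega^3$, we obtain $\|q\alpha\|\le2^{l+1}R/X$, where
$$q=R\Bigl|\sum_\omega(-1)^{|\omega|}u_\omega^{-3}\Bigr|.$$
The last sum is $\pm h_1\cdots h_l$ times an average of the $l$th derivative of $x^{-3}$ over positive values of $x$. It is therefore non-zero, and the second alternative holds.
\end{proof}

\section{Uniformity}
For $\nu:\F\to{\mathbb C}$ and $k\ge1$, let $[\nu]_k$ be the maximum of
\begin{equation}\label{4.1}
\Bigl|\E_{y_0,\dots,y_k\in\F}\,\nu(y_0+\dots+y_k)\prod_{j=0}^kG_j(y_0,\dots,y_k)\Bigr|
\end{equation}
over bounded functions $G_j$, with $G_j$ independent of $y_j$. By Parseval's identity, $[\nu]_1=\max_\theta|\E\nu(n)e(\theta n)|$. Also, $k+1$ applications of Cauchy's inequality show that $[\nu]_k$ is at most the Gowers norm $\|\nu\|_{U^{k+1}}$.

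Put $n=y_0+\dots+y_k$ and $\bfy=(y_1,\dots,y_k)$, and let $\bfe_j$ be the unit vectors in $\F^k$. Then (\ref{4.1}) becomes $|\E\nu(n)\Phi(n)|$, where
\begin{equation}\label{4.2}
\Phi(n)=\E_\bfy F_0(\bfy)\prod_{j=1}^kF_j(\bfy-n\bfe_j)
\end{equation}
and the $F_j$ are arbitrary bounded functions. We write $\|F\|_\square$ for the maximum of $|\E_\bfy F(\bfy)b_1(\bfy)\cdots b_k(\bfy)|$ over bounded functions $b_j$ independent of $y_j$.

In the next two lemmata, $k\ge2$ and $\delta=M^{-\eta}$. Here $\eta>0$ is fixed and small in terms of $k$, and $M$ is large in terms of $k$ and $\eta$. Exponents $O(1)$ depend on $k$ alone.

\begin{lemma}\label{l4.1}
If $|\E\varrho(n)\Phi(n)|\ge\delta$, then $\|F_0\|_\square\ge\delta^{O(1)}$.
\end{lemma}

\begin{proof}
Put $U=\lceil\delta^{-C_0}\rceil$ and $X=\lfloor M/U^3\rfloor$, where $C_0$ is large in terms of $k$. Apply Lemma \ref{l3.2} to $\Phi(x_1^3+x_2^3+x_3^3)$ on the convex region $x_1^3+x_2^3+x_3^3\le M$. This gives
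$$\Bigl|\E_{u\in\calU}\,u^3\sum_{t\le X}\rho(t)1_{[1,M]}(u^3t)\Phi(u^3t)\Bigr|\ge\delta M.$$
Since $u^3t<p$, we may expand the indicator in characters of $\F$ and select one, at the cost of a logarithm. A character $e(\theta n)=e(\theta y_1)e(-\theta(y_1-n))$ can be absorbed into $F_2$ and $F_1$, leaving $F_0$ unchanged. From now on $u$ runs over all integers in $(U,2U]$, and we have
$$\E_u|\E_{t\le X}\rho(t)\Phi(u^3t)|\ge\delta^2.$$
Choose unimodular numbers $\epsilon_u$ that remove the absolute values, and define $b$ on $[1,X]$ by $\overline{b(t)}=\E_u\epsilon_u\Phi(u^3t)$. Then $b$ is bounded. By Cauchy's inequality and (\ref{1.2}), we have $\E_{t\le X}|b(t)|^2\ge\delta^5$. Hence
\begin{equation}\label{4.3}
\E_u|\E_{t\le X}b(t)\Phi(u^3t)|\ge\delta^5.
\end{equation}

Extend $b$ by zero. In (\ref{4.3}), replace $\bfy$ by $\bfy+u^3t\bfe_1$, remove $F_1$ by Cauchy's inequality in $\bfy$, expand the square and undo the substitution. The result is an average over $|t_1|<X$ of expressions of the same shape, with $b$ and $F_0$ replaced by $\Delta_{t_1}b$ and $\Delta_{u^3t_1\bfe_1}F_0$. Treat $F_2,\dots,F_k$ in the same way, but leave the last square unexpanded. Write
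$$b_\bft=\Delta_{t_1}\cdots\Delta_{t_{k-1}}b,\qquad H_\bfz=\Delta_{z_1\bfe_1}\cdots\Delta_{z_{k-1}\bfe_{k-1}}F_0.$$
Then, with $\bft$ running over $(-X,X)^{k-1}$, we obtain
\begin{equation}\label{4.4}
\E_\bft\E_u\E_\bfy\bigl|\E_{t\le X}b_\bft(t)H_{u^3\bft}(\bfy+u^3t\bfe_k)\bigr|^2\ge\delta^{O(1)}.
\end{equation}

Define a measure of mass at most $1$ on $p^{-1}\Z/\Z$ by
$$\mu_\bfz(\theta)=\E_{y_1,\dots,y_{k-1}}|\E_{y_k}H_\bfz(\bfy)e(-\theta y_k)|^2,$$
and put $B_\bft(\alpha)=\E_{t\le X}b_\bft(t)e(\alpha t)$. The average over $\bfy$ in (\ref{4.4}) equals $\sum_\theta\mu_{u^3\bft}(\theta)|B_\bft(u^3\theta)|^2$. By the large sieve, the set on which $|B_\bft|^2\ge\gamma$ lies within $1/X$ of at most $2/\gamma$ points. Hence, for a proportion $\delta^{O(1)}$ of the $\bft$, there is a number $\alpha=\alpha(\bft)$ with
\begin{equation}\label{4.5}
\E_u\,\mu_{u^3\bft}\{\theta:\|u^3\theta-\alpha\|\le1/X\}\ge\delta^{O(1)}.
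\end{equation}
The exponents so far are independent of $C_0$.

Fix such a $\bft$. Let $\chi_u$ be obtained from $H_{u^3\bft}$ by multiplying its component at each frequency $\theta$ by $\max\{0,1-\frac12X\|u^3\theta-\alpha\|\}$. The triangular function has non-negative Fourier coefficients with sum $1$, so $\chi_u$ is bounded. By (\ref{4.5}),
$$\E_u\E_\bfy\chi_u(\bfy)\overline{H_{u^3\bft}(\bfy)}\ge\delta^{O(1)}.$$
But $\overline{H_{u^3\bft}(\bfy)}$ is a cubic product of length $2^{k-1}$. When $C_0$ is large, the first alternative of Lemma \ref{l3.3} is thus excluded. Consequently every $\theta$ counted in (\ref{4.5}) satisfies $\|q'\theta\|\le U^{O(1)}/X$ for some natural number $q'\le U^{O(1)}$. Since $p/X\ll U^3$, only $U^{O(1)}$ elements of $p^{-1}\Z/\Z$ have this property.

Now fix $C_0$, so that $U=\delta^{-O(1)}$. The box principle supplies $\theta$ and $u$ with $\E_\bft\mu_{u^3\bft}(\theta)\ge\delta^{O(1)}$. The points $u^3\bft$ fill a proportion $\delta^{O(1)}$ of $\F^{k-1}$, and so
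$$\E_{\bfz\in\F^{k-1}}\E_{y_1,\dots,y_{k-1}}|\E_{y_k}H_\bfz(\bfy)e(-\theta y_k)|\ge\delta^{O(1)}.$$
Fix suitable values of the variables $y_j+z_j$. One factor of $H_\bfz(\bfy)$ is $F_0(\bfy)$ or its conjugate, and each of the others is independent of some $y_j$. The factor $e(-\theta y_k)$ is independent of $y_1$, and the absolute value is removed by a factor independent of $y_k$. The lemma follows.
\end{proof}

\begin{lemma}\label{l4.2}
If $Q\le M^{2^{-k-3}}$ and $|\E\sigma_Q(n)\Phi(n)|\ge\delta$, then $\|F_0\|_\square\ge\delta^{O(1)}$.
\end{lemma}

\begin{proof}
Let $R\le Q$, and expand $\|\sigma_Q-\sigma_R\|_{U^{k+1}}^{2^{k+1}}$. Since $p>2M$, the parallelepipeds in $\F$ with vertices in $[1,M]$ lift to $\Z$. We may therefore apply (\ref{2.2}) to the forms $n+\omega\cdot\bfh$. The main terms cancel, leaving $O(R^{-1/2})$. Hence $|\E\sigma_R\Phi|\ge\delta/2$ for some $R\le\delta^{-O(1)}$.

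The Fourier coefficients of $\sigma_R$ on $\F$ have total modulus $O(R\log M)$, so $|\E e(\theta n)\Phi(n)|\ge\delta^{O(1)}$ for some $\theta$. Write this average in the form (\ref{4.1}) and fix $y_0$. The character is a product of functions of one variable, and $k\ge2$. The lemma follows.
\end{proof}

\begin{theorem}\label{t5}
For each $k\ge1$ there is a number $c_k>0$ with the following property. If $Q=M^\zeta$, where $0<\zeta\le c_k$ is fixed, then $[\varrho-\sigma_Q]_k\le Q^{-c_k}$ for all large $M$.
\end{theorem}

\begin{proof}
The case $k=1$ follows from Lemma \ref{l2.1}. Let $k\ge2$, put $\nu=\varrho-\sigma_Q$ and $\delta=Q^{-c_k}$, and suppose that $|\E\nu\Phi|\ge\delta$ for some $\Phi$ as in (\ref{4.2}). Define
$$F^*(\bfy)=\E_n\nu(n)\prod_{j=1}^kF_j(\bfy-n\bfe_j).$$
Then $\E|F^*|^2\ge\delta^2$, while Lemma \ref{l2.2} gives $|F^*|\le\E|\nu|\le\delta^{-1}$. On replacing $F_0$ by $\delta\overline{F^*}$, we obtain a new $\Phi$ with $|\E\nu\Phi|\ge\delta^3$. One of Lemmata \ref{l4.1} and \ref{l4.2} now applies, and shows that
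$$|\E F^*b_1\cdots b_k|\ge\delta^{O(1)}$$
for bounded functions $b_j$ independent of $y_j$. As $b_j(\bfy)=b_j(\bfy-n\bfe_j)$, we can absorb $b_j$ into $F_j$. We are left with an average (\ref{4.1}) in which $G_0=1$. Fixing $y_0$ and translating $y_1$, we deduce that $[\nu]_{k-1}\ge\delta^{O(1)}$. When $c_k$ is small enough, this contradicts the case $k-1$ of the theorem.
\end{proof}

\section{Correlation estimates}
Take $M\asymp_AN$, with $M\ge N$ and $M\ge|\Lambda_j(\bfn)|+N$ on $[1,N]^r$. We may suppose that $p$ divides no non-zero minor of $A$.

\begin{proof}[Proof of Theorem \ref{t2}]
We first show that, for any $\nu$ and any bounded functions $b_i$ on $\F$,
\begin{equation}\label{5.1}
\sum_{\bfn\in\calP(N)}\nu(\Lambda_j(\bfn)+h_j)\prod_{i\ne j}b_i(\Lambda_i(\bfn))\lesssim M^r[\nu]_s.
\end{equation}
As a subset of $\F^r$, the range of summation is defined by $r+s$ interval conditions on linear forms. At the cost of a power of $\log M$, we may replace its indicator by a character. Choose $\bfv_0,\dots,\bfv_s\in\F^r$ with $\Lambda_j(\bfv_i)=1$ for all $i$, and $\Lambda_i(\bfv_i)=0$ for $i\ne0,j$. Replace $\bfn$ by $\bfn+\sum_iy_i\bfv_i$ and average over the $y_i$. For each $\bfn$, a translation of $y_0$ brings this average to the shape (\ref{4.1}), and (\ref{5.1}) follows.

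Let $Z$ be a small fixed power of $M$, and put $T_j=Z^{5^{s-j}}$, so that $T_{j+1}\cdots T_s\le T_j^{1/4}$. Define $Q_1,\dots,Q_s$ in turn by
$$Q_j^{c_s}=T_1^2Q_1\cdots Q_{j-1}.$$
These too are small fixed powers of $M$. Put $g_j=\varrho1_{\varrho\le T_j}$, and let $\Xi(Z)$ be the sum (\ref{1.1}) with $g_j$ in the $j$th place. For $j=1,\dots,s$ in turn, we replace $g_j$ first by $\varrho$ and then by $\sigma_{Q_j}$.

By (\ref{1.2}), the normalised $L^{3/2}$ norm of $\varrho-g_j$ is $\lesssim T_j^{-1/3}$. By Lemma \ref{l2.2}, the $L^{6s}$ norms of the $\sigma_{Q_i}$ are $\lesssim1$. H\"older's inequality therefore bounds the cost of the first replacement by
$$\lesssim M^rT_j^{-1/3}T_{j+1}\cdots T_s\le M^rZ^{-1/12}.$$
By (\ref{5.1}) and Theorem \ref{t5}, the second costs
$$\lesssim M^rQ_j^{-c_s}Q_1\cdots Q_{j-1}T_{j+1}\cdots T_s\le M^rZ^{-1}.$$
An appeal to (\ref{2.2}) now gives $\Xi(Z)=\calM(N)+O(N^rZ^{-1/13})$. Since
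$$\Xi(M^{\eta5^{-s}})\le\Xi^\flat_{s,\eta}(N)\le\Xi(M^\eta),$$
the theorem follows.
\end{proof}

To restore the large values of $\rho$, we show that they have little additive structure. Let $\calA(T)=\{n\le M:\rho(n)\ge T\}$. By (\ref{1.2}), we have $|\calA(T)|\lesssim MT^{-2}$.

\begin{lemma}\label{l5.1}
Let $T\ge1$. The number $I$ of solutions of $n_1+n_2=n_3+n_4$ in $\calA(T)$ satisfies $I\lesssim M^3T^{-32/5}$.
\end{lemma}

\begin{proof}
By the divisor bound, we may suppose that $T\lesssim P$. Let $F(\alpha)$ be the exponential sum over $\calA(T)$. Writing $n_1$ as a sum of three cubes, we see that
$$TI\le\int_0^1|fF|^3\d\alpha\le\Bigl(\int_0^1|f|^6\d\alpha\Bigr)^{1/4}\Bigl(\int_0^1|f|^2|F|^4\d\alpha\Bigr)^{3/4}.$$
The coefficients of $F^2$ have sum $|\calA(T)|^2$, and their squares have sum $I$. Applying Lemma \ref{l2.3} to their dyadic level sets, we find that the last integral is $\lesssim PI+P^{1/2}|\calA(T)|^2I^{1/2}$. Hence (\ref{1.2}) gives
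$$TI\lesssim P^{3/2}I^{3/4}+P^{45/8}T^{-3}I^{3/8}.$$
Thus $I\lesssim P^6T^{-4}+P^9T^{-32/5}$, and the second term dominates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Fix $\eta$ as in Theorem \ref{t2}. After a dyadic dissection and relabelling, it suffices to save a power of $N$ in $T_1\cdots T_sY$. Here $T_1\ge\dots\ge T_s\ge1$ and $T_1\ge\frac12N^\eta$, and $Y$ counts the $\bfn\in\F^r$ with $\Lambda_j(\bfn)+h_j\in\calA(T_j)$ for all $j$.

Put $l=\lceil r/3\rceil$ and $q=(r+l)/l$, so that $2<q\le4$. Let $a_j$ be the normalised Fourier transform on $\F$ of the indicator of $\calA(T_j)$. Then $\sum|a_j|^2\lesssim T_j^{-2}$, and Lemma \ref{l5.1} gives $\sum|a_j|^4\lesssim T_j^{-32/5}$. By H\"older's inequality,
$$\sum|a_j|^q\lesssim T_j^{-(11q-12)/5}.$$

We retain only the conditions with $j\le r+l$. The linear relations among $\Lambda_1,\dots,\Lambda_{r+l}$ form a space $V$ of dimension $l$. Since $A$ is highly non-singular, $V$ projects bijectively onto any $l$ coordinates. Apply H\"older's inequality, with one factor for each of the $r+l$ sets of $l$ cyclically consecutive indices. This yields
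$$Y\le p^r\sum_{\xi\in V}\prod_{j\le r+l}|a_j(\xi_j)|\le p^r\prod_{j\le r+l}\Bigl(\sum|a_j|^q\Bigr)^{1/q}\lesssim M^rG^{-(11r-l)/5},$$
where $G$ is the geometric mean of $T_1,\dots,T_{r+l}$. The hypothesis on $s$ gives $5s\le11r-l-1$. Since $T_1\cdots T_s\le G^s$ and $G\ge T_1^{1/s}$, we conclude that $T_1\cdots T_sY\lesssim N^{r-\eta/(5s)}$.
\end{proof}

\section{Systems of linear equations}
We first check that $\grS({\mathbf 0})>0$ whenever the forms $\Lambda_j$ are pairwise independent. By Lemma \ref{l2.2}, this series is an absolutely convergent Euler product. Its factor at the prime $\ell$ is the limit, as $k\to\infty$, of
$$\E_{\bfn\bmod\ell^k}\prod_jm_k(\Lambda_j(\bfn)),$$
where $\ell^{2k}m_k(n)$ counts the solutions of $x^3+y^3+z^3\equiv n\pmod{\ell^k}$. If $\ell^3$ divides $n$, $y+1$ and $z$, then $n-y^3-z^3$ is an $\ell$-adic cube. Thus $m_k(n)\ge\ell^{-6}$ when $\ell^3|n$, and every Euler factor is positive.

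Now let $C$ be as in Theorem \ref{t3}. Choose $s-r$ linearly independent solutions of $C\bfn={\mathbf 0}$ in positive integers, and take them as the rows of $A$. If two columns of $A$ were dependent, the row space of $C$ would contain a non-zero vector with at least $s-2\ge r$ zero entries. This is impossible, since $C$ is highly non-singular. Theorem \ref{t2} therefore gives $\Xi^\flat_{s,\eta}(N)\gg N^{s-r}$ when $\bfh={\mathbf 0}$. Each non-zero term of this sum is at most $N^{s\eta}$, and distinct terms give distinct solutions of size $O(N)$ in sums of three cubes. Hence $\Upsilon(N)\gg N^{s-r-s\eta}$, and Theorem \ref{t3} follows.

\section{Beyond Hua's lemma}
This section makes no use of (\ref{1.2}). We combine Lemma \ref{l2.3} with a weighted form of the inclusion
$$(B\cap(B+d))+\calC\subseteq(B+\calC)\cap(B+\calC+d)$$
of Katz and Koester \cite{KK}, in the spirit of Schoen and Shkredov \cite{SS}.

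Let $\calC$ consist of the cubes of the integers in $(P/2,P]$, and let $g$ be the exponential sum over $\calC$. By Minkowski's inequality, it suffices to bound $E=\int_0^1|g|^6\d\alpha$. With $c$ as in \S2, put $\tau=c*1_\calC$ and $\psi=c*c$, and let $\calD$ be the set of $d\ne0$ with $c(d)>0$. Then $|\calD|\le P^2$, $c\lesssim1$ on $\calD$, and $\psi\lesssim P^2$. Also,
$$E=\sum_n\tau(n)^2=\sum_nc(n)\psi(n)\ge\langle\calD,\calD\rangle,\qquad\sum_{x\in\calC}\tau(n+x)=\psi(n).$$
For $Y\subseteq\calD$, Lemma \ref{l2.3} gives
$$\sum_{d\in Y}\psi(d)\lesssim P|Y|+\langle\calD,Y\rangle\lesssim P^3+P^{3/2}|Y|.$$
Hence $E\lesssim P^{7/2}$, and there is a number $L_0\lesssim P^{3/2}$ with
\begin{equation}\label{7.1}
\sum_{d\in\calD,\ \psi(d)>L_0}\psi(d)\lesssim P^3.
\end{equation}

\begin{lemma}\label{l7.1}
If $\tau\ge V\ge1$ on $Y$, then $\langle X,Y\rangle\lesssim P^{3/2}(|X||Y|)^{1/2}+P^2|X|/V$.
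\end{lemma}

\begin{proof}
By \cite[Lemmata 4.3--4.5]{Va}, one has $q^{-1}S(q,a)\ll\kappa(q)$ for $(a,q)=1$, where $\kappa$ is the multiplicative function with $\kappa(\ell^{3i+1})=3\ell^{-i-1/2}$ and $\kappa(\ell^{3i+2})=\kappa(\ell^{3i+3})=\ell^{-i-1}$. The Euler product shows that $\sum_{q\le P}q\kappa(q)^4\lesssim1$. By (\ref{2.1}) and the sentence following it,
$$|g(\alpha)|^2\lesssim P^{3/2}+P^2\sum_{q\le P}\kappa(q)^2\sum_{a=1}^q(1+P^3\|\alpha-a/q\|)^{-2}.$$
Let $N_q(X)$ count the pairs in $X$ that are congruent modulo $q$. Write $\langle X,Y\rangle$ as an integral, and apply Schwarz's inequality for each $q$. This gives
$$\langle X,Y\rangle\lesssim P^{3/2}(|X||Y|)^{1/2}+P^{-1}\sum_{q\le P}q\kappa(q)^2(N_q(X)N_q(Y))^{1/2}.$$
Since $\sum_{a=1}^q|w(a/q)|\lesssim1$, the sum of $\tau$ over a class modulo $q$ is $\lesssim P^3/q$. Thus $N_q(Y)\lesssim P^3|Y|/(qV)$. The divisor bound gives $\sum_{q\le P}N_q(X)\lesssim P|X|+|X|^2$. By Cauchy's inequality, the last term displayed is therefore $\lesssim(P|Y|/V)^{1/2}(P|X|+|X|^2)^{1/2}$. The lemma follows, since $|Y|\le P^3/V$.
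\end{proof}

Put $J=\sum_{d\in\calD}\psi(d)^{3/2}$. For $B\subseteq\calD$, write $\tau_B=1_B*1_\calC\le\tau$ and
$$K_B(X,Y)=\sum_{x\in\calC}\langle\calD\cap(X-x),B\cap(Y-x)\rangle.$$

\begin{lemma}\label{l7.2}
Let $H=\sum_{n\in Y}\tau_B(n)^2$. Then
$$K_B(X,Y)^2\lesssim\bigl(P^{9/2}+\min\{P^{1/2}J,P^{5/4}H\}\bigr)\langle X,Y\rangle.$$
\end{lemma}

\begin{proof}
Let $t(m,n)$ count the $x\in\calC$ with $m-x\in\calD$ and $n-x\in B$. Then
\begin{equation}\label{7.2}
K_B(X,Y)=\sum_{m\in X}\sum_{n\in Y}c(m-n)t(m,n).
\end{equation}
Put $X_{x,x'}=(\calD+x)\cap(\calD+x')$ and $Y_{x,x'}=Y\cap(B+x)\cap(B+x')$. By Cauchy's inequality,
$$K_B(X,Y)^2\le\langle X,Y\rangle\sum_{x,x'\in\calC}\langle X_{x,x'},Y_{x,x'}\rangle.$$
The terms with $x=x'$ contribute at most $PE$ to the sum. Since $|X_{x,x'}|\le\psi(x-x')$, Lemma \ref{l2.3} shows that the others contribute
$$\lesssim PE+P^{1/2}\sum_{x\ne x'}\psi(x-x')^{1/2}|Y_{x,x'}|.$$
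As $Y_{x,x'}\subseteq X_{x,x'}$, the last sum is $\lesssim J$. By (\ref{7.1}) and the relation $\sum|Y_{x,x'}|=H$, it is also $\lesssim L_0^{1/2}H+P^4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Define $\lambda$ by $J=P^2\lambda^{3/2}$. H\"older's inequality gives $E\lesssim P^3+P^2\lambda$. We may therefore assume that $\lambda\ge P^{19/13}$, and must show that $\lambda\lesssim P^{19/13}$.

Choose $L$ so that $B=\{d\in\calD:L\le\psi(d)<2L\}$ satisfies $|B|L^{3/2}\gtrsim J$, and put $S=|B|L$. Then
$$L\gtrsim\lambda,\qquad S^2L\gtrsim J^2,\qquad SL\gtrsim P^2\lambda^2.$$
The equation $d+x_1+x_2=x_3+x_4$ has at least $S$ solutions in $B\times\calC^4$. By symmetry and a dyadic dissection, there is a number $T\ge1$ such that $\gtrsim S$ of them satisfy $T\le\tau(d+x_1)<2T$ and $\tau(d+x_2)\ge T$. For each $d\in B$, at most $2L/T$ elements $x\in\calC$ have $\tau(d+x)\ge T$. Also, $d,x_1,x_2$ leave $\lesssim1$ choices for $x_3,x_4$. Thus $S\lesssim|B|(L/T)^2$, whence $T^2\lesssim L$.

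Put $X=\{n:T\le\tau(n)<2T\}$ and $B_x=B\cap(X-x)$. Then $|X|\le E/T^2$ and $\sum_x|B_x|\gtrsim S/T$. Each $d\in B$ has $\langle\{d\},\calD\rangle\gtrsim L$, and so
\begin{equation}\label{7.3}
\sum_{x\in\calC}\langle B_x,\calD\rangle\gtrsim SL/T.
\end{equation}
This remains true with $\calD$ replaced by $B'=\{d\in\calD:L'\le\langle B,\{d\}\rangle<2L'\}$, for a suitable $L'$. An element of $B$ lies in at most $2L/T$ of the sets $B_x$, so $\langle B,B'\rangle\gtrsim S$ and $L'\gtrsim S/P^2$. A last dissection gives a set $Y=\{n:V\le\tau_{B'}(n)<2V\}$ with
\begin{equation}\label{7.4}
SL/T\lesssim K_{B'}(X,Y)\le2V\langle X,Y\rangle,
\end{equation}
the second inequality coming from (\ref{7.2}). We apply Lemma \ref{l7.1} to $\langle X,Y\rangle$, and consider its two terms in turn.

\smallskip\noindent{\it Case I: $\langle X,Y\rangle\lesssim P^2|X|/V$.}
Here (\ref{7.4}) gives $T\lesssim P^2E/(SL)\lesssim P^2/\lambda$. Applying the Cauchy--Schwarz inequality to (\ref{7.3}), we obtain $(SL/T)^2\lesssim PEK_B(X,X)$. Lemmata \ref{l7.1} and \ref{l7.2} then give
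$$(SL/T)^4\lesssim P^{5/2}E^3J(P^{3/2}+P^2/T)T^{-2}.$$
Hence
$$\lambda^{7/2}\lesssim P^4T^2+P^{9/2}T\lesssim P^8\lambda^{-2}+P^{13/2}\lambda^{-1}.$$
It follows that $\lambda\lesssim P^{16/11}$, which suffices.

\smallskip\noindent{\it Case II: $\langle X,Y\rangle^2\lesssim P^3|X||Y|$.}
Put $H=V^2|Y|$. By (\ref{7.4}),
\begin{equation}\label{7.5}
(SL)^2\lesssim P^3EH.
\end{equation}
In particular $H\gtrsim\lambda^3/P\ge P^{44/13}$, so the term $P^{9/2}$ may be omitted when Lemma \ref{l7.2} is applied to $B'$ and $Y$. Write $\Pi=\min\{P^{1/2}J,P^{5/4}H\}$. That lemma, with (\ref{7.4}) and the bound $T^2\lesssim L$, yields
\begin{equation}\label{7.6}
S^4L^3\lesssim\Pi^2P^3E|Y|.
\end{equation}
On the other hand, since $\langle B,B\rangle\le2S$, the Cauchy--Schwarz inequality gives
$$(L'V|Y|)^2\le\Bigl(\sum_{x\in\calC}\langle B,B'\cap(Y-x)\rangle\Bigr)^2\le2PSK_{B'}(Y,Y).$$
Thus $K_{B'}(Y,Y)\gtrsim SH|Y|P^{-5}$, and Lemmata \ref{l7.1} and \ref{l7.2} show that
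\begin{equation}\label{7.7}
S^2H^2|Y|\lesssim\Pi P^{10}(P^{3/2}+P^2/V).
\end{equation}

If $V\ge P^{1/2}$, multiply (\ref{7.6}) by (\ref{7.7}) and use $\Pi^3\le P^3JH^2$. This gives
\begin{equation}\label{7.8}
J^5\lesssim P^{35/2}E.
\end{equation}
If $V<P^{1/2}$, multiply (\ref{7.6}) by the square of (\ref{7.7}) and use $\Pi^4\le P^5H^4$. This gives $J^6S^2H\lesssim P^{32}E$. Since (\ref{7.5}) shows that $S^2H\gtrsim J^4/(P^3E)$, we again obtain (\ref{7.8}). Finally, (\ref{7.8}) and the bound $E\lesssim P^2\lambda$ imply that $\lambda^{13/2}\lesssim P^{19/2}$. Hence $E\lesssim P^{45/13}$, as required.
\end{proof}

\end{document}
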